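\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bpi}{\boldsymbol{\pi}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bla}{\boldsymbol{\lambda}}
\newcommand{\brho}{\boldsymbol{\rho}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\Vmin}{V^{\mathrm{min}}}
\newcommand{\Vmax}{V^{\mathrm{max}}}
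\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\nI}[1]{\|#1\|_{\infty,S}}
\newcommand{\nO}[1]{\|#1\|_{1,S}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Optimal Power Flow Pursuit Without Communication or a Network Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper shows that inverters can track solutions of the nonconvex AC optimal power flow (OPF) problem with no communication network and no knowledge of the topology, the impedances, or the loads of other buses. At run time the controllers share only a clock. At each step they all inject one small probing current, and by reciprocity the resulting voltage changes reveal the AC nodal prices. Each inverter then moves toward its best response to its own price. The analysis covers meshed and unbalanced networks, arbitrary initial setpoints and drifting loads, under a loading bound and a constraint qualification. After $O(\epsilon^{-2}\log^2(n/\epsilon))$ steps, where $n$ measures the network size, every monitored voltage is within its limits at every step, and the Karush-Kuhn-Tucker (KKT) residual is $O(\epsilon)$ on average. The cost is within $O(\epsilon)$ of the \emph{global} optimum at every step for moderately loaded radial photovoltaic feeders with binding overvoltage limits, and for sufficiently convex costs on any topology. Loads at unmonitored buses set an explicit floor on $\epsilon$. The probes must be measured with precision of order $1/n$, and this order is shown to be necessary.
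\end{abstract}

\begin{IEEEkeywords}
Distribution systems, optimal power flow, feedback optimization, decentralized control, reciprocity.
\end{IEEEkeywords}

\section{Introduction}

This paper is concerned with the real-time operation of distribution networks that host many inverter-interfaced resources. Its aim is to determine what information the inverters need in order to follow the solution of a time-varying AC optimal power flow (OPF) problem, and how their settling time grows with the network.

Dall'Anese and Simonetto~\cite{DS} proposed to run a primal-dual iteration in closed loop with the feeder. Their controllers use a linearized network model and broadcast signals. They track the saddle point of a regularized convex surrogate of the OPF, at a rate that depends on the spectral norm of the voltage sensitivity matrix. Later work, surveyed in~\cite{survey}, treats the nonlinear model. It establishes convergence to local solutions of static problems~\cite{GanLow,Haberle}, local tracking of KKT trajectories~\cite{Tang}, and voltage safety during transients~\cite{Colot}. These methods need network sensitivities and communication. Model-free methods replace the sensitivities by exploration, but still exchange measurements or objective values~\cite{He,WangMF}. The standard conditions for global optimality require that upper voltage limits~\cite{GLTL} or lower injection limits~\cite{ZhouLow} do not bind. Both can bind when photovoltaic (PV) generation is curtailed.

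Much less is known without communication. Local Volt/VAr rules solve a surrogate problem that is fixed by the network~\cite{ZhuLiu}, and discarding cross-sensitivities leaves an optimality gap~\cite{WangDec}. For a large class of local rules even voltage feasibility can fail~\cite{Need}. Recently, Dong and Cui~\cite{DongCui} used the symmetry of a linearized radial model to tune Volt/VAr gains from local data. They list economic objectives, joint real and reactive control, hard voltage constraints and nonlinear models as future work.

The present paper develops controllers that handle all four, use neither communication nor a model, and settle in a time that is polylogarithmic in the network size. The design and analysis have three parts.

First, the grid computes its own prices. Obtaining gradients from a reciprocal circuit is the idea behind adjoint networks~\cite{Director} and physical backpropagation~\cite{Scellier,Bosch}. It does not apply directly here, because an AC network with constant-power devices is in general not reciprocal, even for small signals. However, the AC prices are the fixed point of a contraction whose only nonlocal operation is multiplication by the impedance matrix. The passive network performs this multiplication. Unlike in signalling schemes such as power talk~\cite{PowerTalk}, nothing is addressed or decoded.

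Second, the setpoints follow damped best responses to the prices of an exponential voltage penalty. This is a conditional gradient method~\cite{FW}, in the spirit of packing algorithms~\cite{PST}. The multipliers cannot be normalized without communication, but their sum turns out to be bounded by the KKT residual. This bound absorbs the effects of nonconvexity, drift and price errors.

Third, for two classes of problems the KKT residual also bounds the gap to the global optimum. For radial feeders this follows from a tree analogue of the 3G inequality of potential theory~\cite{CFZ}, together with the curvature of the inverter rating constraint.

Section~\ref{sec:model} gives the model. Section~\ref{sec:design} presents the controllers and the main theorem. Section~\ref{sec:app} treats global optimality and measurement precision, and Section~\ref{sec:concl} concludes. All proofs are in the Appendix.

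\section{Preliminaries and System Model}
\label{sec:model}

\subsection{System model}

Consider a network\footnote{$(\cdot)^*$ is the complex conjugate, $\circ$ the entrywise product, and $\ip{\bx}{\by}:=\Re\sum_i x_i^*y_i$. Moduli and quotients of vectors, and inequalities between vectors or matrices, are entrywise. For the ratings $S_i$ of Assumption~1, $\nI{\bx}:=\max_i|x_i|/S_i$, $\nO{\bx}:=\sum_iS_i|x_i|$ and $\bS:=\mathrm{diag}(S_i)$.} with a slack bus and $N$ further buses. Time is divided into steps $k=0,1,\dots$, and the network is in sinusoidal steady state whenever it is measured. The voltages $\bv=(V_i)$, injected currents $\bi=(I_i)$ and injected powers $\bs$ satisfy the AC equations
\begin{equation}\label{eq:pf}
\bv=\bw+\bZ\bi,\qquad \bs=\bv\circ\bi^* .
\end{equation}
Here $\bZ$ is the bus impedance matrix and $\bw=\bw^k$ is the no-load voltage. The network is reciprocal, that is, $\bZ=\bZ^{\mathsf T}$. The topology, shunts and $R/X$ ratios are arbitrary. An unbalanced network with wye-connected devices is covered by letting $i$ range over bus-phase pairs.

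At step $k$ one has $s_i=u_i-\ell_i^k$, where $\ell_i^k$ is a load. The setpoint $u_i=P_i+\mathrm{j}Q_i$ lies in a nonempty compact convex set $\cY_i^k\subset\mathbb{C}$ and has cost $f_i^k(u_i)$. Controllers are installed at a nonempty set $\cM$ of monitored buses. For $i\notin\cM$, $\cY_i^k=\{0\}$ and $f_i^k=0$. Write $\cY^k:=\prod_i\cY_i^k$ and $f^k(\bu):=\sum_if_i^k(u_i)$.

\smallskip\noindent\emph{Assumption 1 (loading).} There are ratings $S_i>0$ with $\sum_iS_i\le1$ such that $|u-\ell_i^k|\le S_i$ for all $u\in\cY_i^k$ and all $k$. Further, $|w_i^k|\ge1$ and
\[
\delta:=\max_i\sum_j|Z_{ij}|S_j\le \tfrac{3}{16}. \tag*{$\Box$}
\]

The conditions on $\sum_iS_i$ and $|w_i^k|$ only fix the per-unit bases. The number $\delta$ bounds the first-order voltage deviation, and a two-bus network can reach voltage collapse at $\delta=1/4$. The part due to unmonitored buses is $\delta_0:=\max_i\sum_{j\notin\cM}|Z_{ij}|S_j$. By symmetry of $\bZ$,
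\begin{equation}\label{eq:norms}
\|\bZ\bx\|_\infty\le\delta\nI{\bx},\qquad \nO{\bZ\bx}\le\delta\|\bx\|_1,\qquad \sum_{j\notin\cM}S_j|(\bZ\bx)_j|\le\delta_0\|\bx\|_1 .
\end{equation}
The network size is measured by any number $n\ge\max_{i\in\cM}1/S_i$. Then $|\cM|\le n$, and for equal ratings one can take $n=N$.

\subsection{Problem setup}

The network operates at the high-voltage solution of~\eqref{eq:pf}, which is identified in Lemma~\ref{lem:pf}. Let $\rho_j^k(\bu)$ be the resulting value of $|V_j|$. The problem to be tracked is the nonconvex AC OPF
\begin{equation}\label{eq:opf}
\OPT^k:=\min_{\bu\in\cY^k}\ f^k(\bu)\quad\text{subject to}\quad \Vmin\le\rho_j^k(\bu)\le\Vmax,\quad j\in\cM .
\end{equation}
A controller is called \emph{local} if it uses only its own cost and operating region, measurements of its own voltage and net current, and constants fixed in advance. A common clock supplies the step boundaries and the phase reference. Each controller can briefly add a small increment to the net current of its bus.

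\section{Design of Feedback Controllers}
\label{sec:design}

\subsection{Leveraging reciprocity}

The first lemma expresses the gradient of $\bmu^{\mathsf T}\brho$, where $\brho=|\bv|$, in a form that the network can evaluate. Part (a) is the fixed-point argument of~\cite{BZ,WBLP}. Primes refer to a second operating point, and $\Delta\bx:=\bx'-\bx$.

\begin{lemma}\label{lem:pf}
Consider data $(\bw,\bs)$ with $|w_i|\ge1$ and $\nI{\bs}\le1$.

(a) Equations~\eqref{eq:pf} have exactly one solution with $\|\bv-\bw\|_\infty\le\frac14$. It satisfies $|V_i|\ge\frac34$ and $|I_i|\le\frac43S_i$. For two sets of data,
\begin{equation}\label{eq:lip}
\|\Delta\bv\|_\infty\le2\delta\nI{\Delta\bs}+\tfrac32\|\Delta\bw\|_\infty,\qquad
\nI{\Delta\bi}\le2\nI{\Delta\bs}+\tfrac83\|\Delta\bw\|_\infty .
\end{equation}

(b) For $\bmu\in\mathbb{R}^N$ put $\lambda_j:=\mu_jV_j/|V_j|$. The equation
\begin{equation}\label{eq:price}
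\bpi\circ\bv^*=\bZ(\bla-\bpi\circ\bi)^*
\end{equation}
has a unique solution $\bpi\in\mathbb{C}^N$. It is linear in $\bmu$, and $\nO{\bpi}\le2\delta\|\bmu\|_1$.

(c) If $\Delta\bw=\mathbf0$, there are numbers $0\le\chi_j\le\frac23|\Delta V_j|^2$ such that
\begin{equation}\label{eq:rem}
R:=\ip{\bpi}{\Delta\bs}-\bmu^{\mathsf T}\Delta\brho=\ip{\bpi}{\Delta\bv\circ\Delta\bi^*}-\sum_j\mu_j\chi_j .
\end{equation}
In particular, $|R|\le11\delta^2\|\bmu\|_1\nI{\Delta\bs}^2$. \hfill$\Box$
\end{lemma}

Thus $\Re\pi_i$ and $\Im\pi_i$ are the exact AC prices of real and reactive power at bus $i$ for the multipliers $\bmu$. The right-hand side of~\eqref{eq:price} is the voltage change caused by the currents $(\lambda_i-\pi_iI_i)^*$, and each of these involves only bus $i$.

\subsection{Target time-varying optimization problem}

Let $\hat\rho_j^k(\bu';\bu)$ be the first-order expansion of $\rho_j^k$ at $\bu$, evaluated at $\bu'$. Let $\omega$ be the supremum of $|\rho_j^k(\bu')-\hat\rho_j^k(\bu';\bu)|$ over $k$, $j\in\cM$ and $\bu,\bu'\in\cY^k$. Lemma~\ref{lem:pf}(c) gives $\omega\le44\delta^2$. The expansions are used only in the analysis.

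\smallskip\noindent\emph{Assumption 2 (costs).} Each $f_i^k$ is convex and $1$-Lipschitz on $\cY_i^k$. \hfill$\Box$

\smallskip\noindent\emph{Assumption 3 (constraint qualification).} There is $\kappa\in(0,1]$ such that, for all $k$ and $\bu\in\cY^k$, some $\hat\bu\in\cY^k$ satisfies $\Vmin+\kappa\le\hat\rho_j^k(\hat\bu;\bu)\le\Vmax-\kappa$ for all $j\in\cM$. \hfill$\Box$

\smallskip\noindent\emph{Assumption 4 (drift).} There is $\sigma\ge0$ such that $|w_i^{k+1}-w_i^k|\le\sigma$, $|\ell_i^{k+1}-\ell_i^k|\le\sigma S_i$, and the Hausdorff distance between $\cY_i^k$ and $\cY_i^{k+1}$ is at most $\sigma S_i$. Further, $|f_i^{k+1}(u')-f_i^k(u)|\le|u'-u|+\sigma S_i$ for $u\in\cY_i^k$ and $u'\in\cY_i^{k+1}$. \hfill$\Box$

\smallskip
The constant $1$ in Assumption~2 fixes the unit of cost. Assumption~3 holds if at each step some setpoints meet the voltage limits with margin $\kappa+\omega$. Assumption~4 restricts only the data, so the optimizers may be nonunique and may jump.

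Fix an accuracy $0<\epsilon\le\kappa/12$ and put $L:=\ln(1+6n/\epsilon)$. Let $t(\rho)$ be the distance from $\rho$ to $[\Vmin+3\epsilon,\Vmax-3\epsilon]$, and define
\begin{equation}\label{eq:h}
h(\rho):=\frac1n\int_0^{t(\rho)}\Big(\exp\big(L\min\{x/\epsilon,1\}\big)-1\Big)\,dx .
\end{equation}
This penalty is convex and continuously differentiable. It satisfies $|h'|\le6/\epsilon$, with equality when $t(\rho)\ge\epsilon$.

For the setpoints $\bu^k$ applied at step $k$, set $\mu_j^k:=h'(\rho_j^k(\bu^k))$ on $\cM$ and $\mu_j^k:=0$ elsewhere. Let $\bpi^k$ be the corresponding price~\eqref{eq:price}. The \emph{KKT residual} is
\begin{equation}\label{eq:gap}
G^k:=q^k(\bu^k)-\min_{\bu\in\cY^k}q^k(\bu),\qquad q^k(\bu):=f^k(\bu)+\ip{\bpi^k}{\bu}.
\end{equation}
It vanishes exactly when $(\bu^k,\bmu^k)$ satisfies the stationarity condition of~\eqref{eq:opf}. Approximate complementarity is built in: $\mu_j^k>0$ only above $\Vmax-3\epsilon$, and $\mu_j^k<0$ only below $\Vmin+3\epsilon$.

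\subsection{Local controllers pursuing OPF solutions}

Controller $i\in\cM$ stores a setpoint $u_i^k$ and a price estimate $\hat\pi_i^k$. It starts from any $u_i^0\in\cY_i^0$ and from $\hat\pi_i^0=0$. With gains $\alpha,\eta>0$, all controllers perform the following operations simultaneously.

\smallskip\noindent\textbf{[S1]} Apply $u_i^k$ and take measurements $\tilde V_i,\tilde I_i$ of the local voltage and net current.

\noindent\textbf{[S2]} Briefly add $\eta J_i$ to the net current, take a measurement $\tilde\xi_i$ of the local voltage change $\xi_i$, and update the price, where
\begin{subequations}\label{eq:ctrl}
\begin{equation}
J_i=\Big(h'(|\tilde V_i|)\frac{\tilde V_i}{|\tilde V_i|}-\hat\pi_i^k\tilde I_i\Big)^{*},\qquad
\hat\pi_i^{k+1}=\frac{\tilde\xi_i}{\eta\tilde V_i^*}.
\end{equation}
\textbf{[S3]} Move toward a best response:
\begin{equation}
b_i\in\arg\min_{u\in\cY_i^k}\big\{f_i^k(u)+\ip{\hat\pi_i^{k+1}}{u}\big\},\qquad
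u_i^{k+1}=\mathrm{proj}_{\cY_i^{k+1}}\{(1-\alpha)u_i^k+\alpha b_i\}.
\end{equation}
\end{subequations}

\noindent\emph{Assumption 5 (measurements).} The errors satisfy $|\tilde V_i-V_i|\le e$, $|\tilde I_i-I_i|\le eS_i$ and $|\tilde\xi_i-\xi_i|\le e'$. During a probe $\bw$ is constant, and the current at each $j\notin\cM$ changes by at most $2S_j|\xi_j|$. \hfill$\Box$

\smallskip
The last condition covers constant-power, constant-current and constant-impedance loads when $|\xi_j|\le1/12$. The parameters are required to satisfy
\begin{equation}\label{eq:par}
\epsilon\le\frac{\kappa}{12},\qquad \eta\le\frac{\epsilon^2}{15n},\qquad
\max\Big\{\frac{\alpha L}{\epsilon},\ \frac{eL}{\epsilon},\ \frac{\sigma}{\alpha},\ \frac{e'}{\eta},\ \delta\delta_0\Big\}\le\frac{\epsilon}{200}.
\end{equation}
The next lemma shows that one small probe per step keeps the prices accurate.

\begin{lemma}\label{lem:price}
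Under Assumptions 1--5 and~\eqref{eq:par}, every probe satisfies $|\eta J_i|\le\epsilon S_i$ and $\|\bxi\|_\infty\le\epsilon$. Moreover,
\[
\sum_{i\in\cM}S_i|\hat\pi_i^{k+1}-\pi_i^k|\le\tfrac{\epsilon}{3}\,(1+\|\bmu^k\|_1)
\]
for all $k\ge3L$, and for all $k\ge0$ if $\bmu^0=\mathbf0$. \hfill$\Box$
\end{lemma}

\begin{theorem}\label{thm:main}
Let Assumptions 1--5 and~\eqref{eq:par} hold, and put $k_\star:=\lceil13L/\alpha\rceil$. From any initial setpoints, the local controllers~\eqref{eq:ctrl} achieve the following for every $k\ge k_\star$.

(i) For all $j\in\cM$, $\Vmin+\epsilon\le\rho_j^k(\bu^k)\le\Vmax-\epsilon$. Hence the voltage limits also hold during the probes. If $\bmu^0=\mathbf0$, this is true for all $k\ge0$.

(ii) For every $T\ge1$,
\[
\frac1T\sum_{l=k}^{k+T-1}G^l\le\frac{12\epsilon}{\kappa}+\frac{12}{\alpha T}.
\]

(iii) $f^k(\bu^k)-\OPT^k\le(55\epsilon+6\omega)/\kappa$.

\emph{Proof.} See Appendix~C. \hfill$\Box$
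\end{theorem}

With $\alpha=\epsilon^2/(200L)$, the settling time is $\lceil2600L^2/\epsilon^2\rceil$ steps. All loads may then drift simultaneously at a relative rate of order $\epsilon^3/L$. Both quantities depend on the network size only through $\log n$, and no condition number enters. Section~\ref{sec:app} gives conditions under which the term $6\omega$ disappears.

\smallskip\noindent\emph{Remark 1.} Loads at unmonitored buses cannot take part in the probing. They impose the floor $\epsilon\ge200\delta\delta_0$, which is of second order in the loading. If every bus with a load is monitored, the remaining buses can be eliminated from~\eqref{eq:pf}, and then $\delta_0=0$. \hfill$\Box$

\smallskip\noindent\emph{Remark 2.} There is no conflict with~\cite{Need}, because the local rules studied there do not probe. In~\eqref{eq:ctrl} information does pass between buses, and the power lines carry it. \hfill$\Box$

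\smallskip\noindent\emph{Remark 3.} In the architecture of~\cite{DS}, an aggregator that knows $\bZ$ can compute $\eta\bZ\bJ$ instead, with $J_j=0$ for $j\notin\cM$. The same guarantees then hold with $e'=0$ and without probing. \hfill$\Box$

\section{Examples of Application}
\label{sec:app}

\subsection{Tracking the global optimum}

Consider the following two classes of problems. The conditions are required at every step.

\smallskip\noindent\textbf{(C1)} \emph{Radial PV feeders.} The network is a single-phase tree without shunts, so that $\bw^k=w_0^k\mathbf1$. For some $\gamma>0$, every line impedance $z$ satisfies $\Re z\ge0$ and $\Im z\ge\gamma|z|$, and
\[
\delta\le\min\{\gamma/15,\,1/20\},\qquad \Vmin+3\epsilon\le|w_0^k|-1.06\,\delta .
\]
Each operating region is either $\{0\}$ or an inverter region $\{0\le P\le P_{\mathrm{av},i}^k,\ P^2+Q^2\le\bar S_i^2\}$ with $\bar S_i>0$. The inverter costs are $g_i^k(P)+c_i^kQ^2$, where $c_i^k\ge0$ and $g_i^k(P)-c_i^kP^2$ is convex.

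\smallskip\noindent\textbf{(C2)} \emph{Strongly convex costs on any network.} Each function $f_i^k(u)-m|u|^2/(2S_i)$ is convex on $\cY_i^k$, where $m\kappa\ge256\,\delta\max_{i,j}|Z_{ij}|$.

\smallskip
Class (C1) allows the inverter regions and the quadratic costs used in~\cite{DS}. It also allows any convex curtailment cost, such as a linear feed-in tariff, when reactive power is free. Its lower voltage limits are slack, while its upper limits and all inverter limits may bind. For example, with a substation at $1.03$ times nominal voltage, limits of $\pm5\%$ and $\epsilon\le0.005$, the network conditions hold on every such feeder with $X/R\ge1$ and $\delta\le0.045$, whatever its size.

\begin{theorem}\label{thm:global}
In the setting of Theorem~\ref{thm:main}, suppose that (C1) or (C2) holds. Then, for all $k\ge k_\star$, $\bu^k$ is feasible for the AC OPF~\eqref{eq:opf} and
\[
0\le f^k(\bu^k)-\OPT^k\le55\epsilon/\kappa .
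\]

\emph{Proof.} See Appendix~D. \hfill$\Box$
\end{theorem}

\begin{corollary}\label{cor}
Suppose in addition that $\sigma=e=e'=\delta_0=0$. Run the controllers in stages $l=0,1,\dots$ with accuracies $\epsilon_l=3^{-l}\epsilon$. In each stage, use gains satisfying~\eqref{eq:par}, reset the price estimates to zero, and run for the corresponding $k_\star$ steps. Then all setpoints after the initial stage are feasible, and they converge to the set of global optimizers of~\eqref{eq:opf}. \hfill$\Box$
\end{corollary}

\subsection{Required measurement precision}

Condition~\eqref{eq:par} requires $e'=O(1/n)$ at fixed accuracy. The following example shows that this order cannot be improved.

Take $N=n\ge10$ monitored buses with $S_i=1/n$, $\bw=\mathbf1$ and $\delta=10^{-4}$. Let $\bZ=\frac\delta2(\mathbf1\mathbf1^{\mathsf T}+n\mathbf I)$, which describes a resistive trunk with identical service lines. Bus $1$ has $\cY_1=\{0\}$, no cost, and a fixed injection $\vartheta/n$ with $\vartheta\in\{0,1\}$. The other buses have no load, $\cY_i=[0,1/n]$ and $f_i(P)=-P$. The limits are $\Vmin=1/2$ and $\Vmax=1+0.6\delta$. Call a step \emph{successful} if its setpoints are feasible and cost at most $\OPT+0.3$.

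\begin{proposition}\label{prop}
There is an absolute constant $c>0$ such that, if $e,e'\le c/n$, the controllers~\eqref{eq:ctrl} with suitable parameters succeed at all steps after the first $O(\log^2n)$, for both values of $\vartheta$.

Conversely, let $e,e'\ge2\delta/n$. Consider any local controllers that measure as in [S1]--[S2] and use probes of modulus at most $S_i$. They may know all the data, except that only bus $1$ knows $\vartheta$. Then there are admissible measurement errors under which every step is unsuccessful for at least one value of $\vartheta$. \hfill$\Box$
\end{proposition}

\section{Concluding Remarks}
\label{sec:concl}

This paper established that local, model-free controllers can enforce the voltage limits of the AC OPF and track its KKT conditions, with a settling time that is polylogarithmic in the network size. They track the global optimum under (C1) or (C2). Outside these classes, global optimality is proved only up to the term $6\omega/\kappa$.

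The model is quasi-static and does not include line-flow limits or nonseparable costs. The constants are conservative, and the controllers have not been tested numerically. It remains open whether the floor caused by unmonitored loads can be removed while keeping a polylogarithmic settling time.

\appendix

\subsection{Proof of Lemma~\ref{lem:pf}}

(a) Solutions are the fixed points of $\bv\mapsto\bw+\bZ(\bs/\bv)^*$. On the ball $\|\bv-\bw\|_\infty\le\frac14$ one has $|V_i|\ge\frac34$. The map sends the ball into itself because $\frac43\delta\le\frac14$, and its Lipschitz constant is at most $\frac{16}9\delta\le\frac13$. So the fixed point exists and is unique.

For two solutions, $\Delta s_i=V_i'\Delta I_i^*+I_i^*\Delta V_i$. If $\nu$ bounds $1/|V_i|$ and $1/|V_i'|$, then
\begin{equation}\label{eq:dI}
|\Delta I_i|\le\nu|\Delta s_i|+\nu^2S_i|\Delta V_i| .
\end{equation}
Take $\nu=\frac43$. From $\Delta\bv=\Delta\bw+\bZ\Delta\bi$ it follows that $\frac23\|\Delta\bv\|_\infty\le\|\Delta\bw\|_\infty+\frac43\delta\nI{\Delta\bs}$. This is the first bound in~\eqref{eq:lip}, and substituting it in~\eqref{eq:dI} gives the second.

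(b) By~\eqref{eq:norms}, the real-affine map $\bpi\mapsto\bZ(\bla-\bpi\circ\bi)^*/\bv^*$ contracts $\nO{\cdot}$ by the factor $\frac{16}9\delta\le\frac13$. It sends $\mathbf0$ to a vector of norm at most $\frac43\delta\|\bmu\|_1$. The claims follow.

(c) Put $\bJ^\circ:=(\bla-\bpi\circ\bi)^*$. By~\eqref{eq:price} and reciprocity,
\[
\ip{\bpi}{\bv\circ\Delta\bi^*}=\Re\{(\bZ\bJ^\circ)^{\mathsf T}\Delta\bi\}=\Re\{(\bJ^\circ)^{\mathsf T}\Delta\bv\}=\ip{\bla}{\Delta\bv}-\ip{\bpi}{\Delta\bv\circ\bi^*}.
\]
Since $\Delta\bs=\bv\circ\Delta\bi^*+\Delta\bv\circ\bi^*+\Delta\bv\circ\Delta\bi^*$, this gives $\ip{\bpi}{\Delta\bs}=\ip{\bla}{\Delta\bv}+\ip{\bpi}{\Delta\bv\circ\Delta\bi^*}$.

Define $\chi_j:=\Delta\rho_j-\Re\{V_j^*\Delta V_j\}/|V_j|$. Then~\eqref{eq:rem} holds. Convexity of the modulus gives $\chi_j\ge0$. The inequality $|V_j'|\le(|V_j'|^2+|V_j|^2)/(2|V_j|)$ gives $\chi_j\le|\Delta V_j|^2/(2|V_j|)\le\frac23|\Delta V_j|^2$. Finally, (a) and (b) bound $|R|$ by $(8+\frac83)\delta^2\|\bmu\|_1\nI{\Delta\bs}^2$.

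\subsection{Proof of Lemma~\ref{lem:price}}

Put $\theta:=\epsilon/200$, $a:=L/\epsilon$ and $W^k:=1+\|\bmu^k\|_1$. Since $\epsilon\le1/12$ and $n\ge1$, one has $a>50$. Hence $\alpha,e\le\theta/50$ and $\sigma\le\theta\alpha$. Also $1/|\tilde V_i|\le1.4$ and $|\tilde I_i|\le1.4S_i$. The index $k$ is omitted when it is clear.

\emph{Size of the probes.} Let $\eta\hat\bJ$ be the change of all currents during the probe, so that $\hat J_i=J_i$ on $\cM$ and $\bxi=\eta\bZ\hat\bJ$. Put $\Lambda:=6n/\epsilon$, and suppose that $|\hat\pi_i^k|\le\Lambda$ on $\cM$, as is true for $k=0$. Since $|h'|\le\Lambda S_i$, one has $|J_i|\le2.4\Lambda S_i$, and so $|\eta J_i|\le\epsilon S_i$.

Assumption~5 and~\eqref{eq:norms} give $\|\bxi\|_\infty\le\delta\max\{2.4\eta\Lambda,\,2\|\bxi\|_\infty\}$. As $2\delta<1$, it follows that $\|\bxi\|_\infty\le2.4\delta\eta\Lambda\le\epsilon$. Then $|\hat\pi_i^{k+1}|\le1.4(2.4\delta\Lambda+\theta)\le\Lambda$, which completes the induction.

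\emph{Variation of the multipliers.} By~\eqref{eq:h}, $|h''|\le a(|h'|+1/n)$ almost everywhere. Gronwall's inequality gives
\[
|h'(\rho')-h'(\rho)|\le\big(\exp(a|\rho'-\rho|)-1\big)\big(|h'(\rho)|+1/n\big).
\]
Suppose that each voltage changes by at most $\theta/a$. Then $V_j/|V_j|$ changes by at most $\frac83\theta/a$. Summing over the at most $n$ buses of $\cM$ yields
\begin{equation}\label{eq:dmu}
\|\Delta\bmu\|_1\le2\theta W,\qquad\|\Delta\bla\|_1\le2\theta W .
\end{equation}
This applies to the measurement error, since $e\le\theta/a$.

It also applies between consecutive steps. There $\nI{\Delta\bs}\le2\alpha+2\sigma$, so~\eqref{eq:lip} gives $\|\Delta\bv\|_\infty\le\alpha\le\theta/a$ and $\nI{\Delta\bi}\le5\alpha$. Subtracting the two equations~\eqref{eq:price} gives
\[
\Delta\bpi\circ\bv'^{*}=\bZ(\Delta\bla-\Delta\bpi\circ\bi'-\bpi\circ\Delta\bi)^*-\bpi\circ\Delta\bv^* .
\]
Thus $(\frac34-\frac43\delta)\nO{\Delta\bpi}\le2\delta\theta W+(5\delta+1)\alpha\nO{\bpi}$. With $\nO{\bpi}\le\frac38W$, this and~\eqref{eq:dmu} give
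\begin{equation}\label{eq:dpi}
\nO{\bpi^{k+1}-\bpi^k}\le\theta W^k,\qquad W^{k+1}\ge(1-2\theta)W^k .
\end{equation}

\emph{Effect of one probe.} Denote the price errors before and after the probe by
\[
F^k:=\sum_{i\in\cM}S_i|\hat\pi_i^k-\pi_i^k|,\qquad E^k:=\sum_{i\in\cM}S_i|\hat\pi_i^{k+1}-\pi_i^k| .
\]
Let $\bJ^\circ=(\bla-\bpi\circ\bi)^*$, so that $\|\bJ^\circ\|_1\le\frac32W$, and let $X:=\|\hat\bJ-\bJ^\circ\|_1$. The buses in $\cM$ contribute at most $2\theta W+1.4F+e\nO{\bpi}\le1.4F+3\theta W$ to $X$.

For $j\notin\cM$, Assumption~5 gives $|\hat J_j|\le2S_j|(\bZ\hat\bJ)_j|$, and~\eqref{eq:price} gives $|J_j^\circ|=|\pi_jI_j|\le2S_j|(\bZ\bJ^\circ)_j|$. By~\eqref{eq:norms}, these buses contribute at most $2\delta_0(X+3W)$. Since $2\delta_0\le\frac38$,
\[
X\le1.6\,(1.4F+3\theta W+6\delta_0W).
\]
For $i\in\cM$,
\[
(\hat\pi_i^{k+1}-\pi_i)\tilde V_i^*=\big(\bZ(\hat\bJ-\bJ^\circ)\big)_i+\pi_i(V_i-\tilde V_i)^*+(\tilde\xi_i-\xi_i)/\eta .
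\]
Using $\delta\delta_0\le\theta$ and $e'/\eta\le\theta$, one obtains
\begin{equation}\label{eq:EF}
E\le1.4(\delta X+2\theta W)\le0.6F+18\theta W .
\end{equation}

\emph{Iteration.} Put $r^k:=F^k/W^k$. By~\eqref{eq:dpi} and~\eqref{eq:EF},
\[
r^{k+1}\le\frac{0.6r^k+19\theta}{1-2\theta}\le\tfrac23r^k+20\theta,\qquad\text{so}\qquad r^k\le(\tfrac23)^kr^0+60\theta .
\]
Here $r^0\le\frac38$, and $r^0=0$ if $\bmu^0=\mathbf0$. For $k\ge3L$ one has $(\frac23)^k\le\exp(-L)\le\epsilon/6$. In both cases~\eqref{eq:EF} gives $E^k\le(0.04\epsilon+54\theta)W^k\le\epsilon W^k/3$.

\subsection{Proof of Theorem~\ref{thm:main}}

Keep the notation of Appendix~B. Put $H^k:=\sum_{j\in\cM}h(\rho_j^k(\bu^k))$. The proof follows the potential
\[
D^k:=f^k(\bu^k)+H^k-\OPT^k .
\]
Three facts are used repeatedly.
\begin{itemize}
\item The cost $f^k$ varies by at most $2$ on $\cY^k$.
\item Moving a fraction $x$ of the way toward another point of $\cY^k$ causes a linearization error of at most $44\delta^2x^2\le2x^2$ in each magnitude.
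\item Passing to an adjacent step, and projecting the setpoints onto its operating region, changes the cost by at most $2\sigma$ and each magnitude by at most $3\sigma$. This follows from Assumption~4 and~\eqref{eq:lip}.
\end{itemize}

\emph{The optimal value.} Problem~\eqref{eq:opf} is feasible. Indeed, let $\bu$ minimize the largest violation over $\cY^k$. If that violation were positive, a short move toward the point $\hat\bu$ of Assumption~3 would reduce it. The optimum is attained by compactness.

Now project an optimizer of step $k+1$ onto $\cY^k$, and move a fraction $x=6\sigma/\kappa$ toward the corresponding $\hat\bu$. The linearized limits then hold with margin $x\kappa-3\sigma=3\sigma$. Since $\sigma\le\theta^2\le\kappa^2/24$, one has $x\le1$ and $2x^2\le3\sigma$, so the new point is feasible. Therefore
\begin{equation}\label{eq:dopt}
\OPT^k\le\OPT^{k+1}+2\sigma+2x\le\OPT^{k+1}+\alpha\epsilon/\kappa .
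\end{equation}

\emph{The residual bounds the multipliers.} Convexity gives $|\mu_j|\,t(\rho_j)\ge h(\rho_j)$. Hence, for any numbers $\bar\rho_j\in[\Vmin+\beta,\Vmax-\beta]$,
\begin{equation}\label{eq:sep}
\sum_{j\in\cM}\mu_j(\rho_j-\bar\rho_j)\ge\sum_{j\in\cM}|\mu_j|\big(t(\rho_j)+\beta-3\epsilon\big)\ge H+(\beta-3\epsilon)\|\bmu\|_1 .
\end{equation}
Choose $\bar\rho_j=\hat\rho_j(\hat\bu;\bu)$ and $\beta=\kappa$. The left side is then $\ip{\bpi}{\bu-\hat\bu}$, so $G\ge f(\bu)-f(\hat\bu)+H+\frac\kappa2\|\bmu\|_1$. It follows that
\begin{equation}\label{eq:self}
D\le G+2,\qquad\|\bmu\|_1\le(2G+4)/\kappa,\qquad W\le(2G+5)/\kappa .
\end{equation}

\emph{Descent.} Consider a step at which the price bound of Lemma~\ref{lem:price} holds. Since $\bb$ is a best response to $\hat\bpi^{k+1}$, one has $q(\bb)\le\min_{\cY^k}q+2E$. Convexity of $f^k$ gives
\[
f^{k+1}(\bu^{k+1})\le f(\bu)+\alpha\big(f(\bb)-f(\bu)\big)+2\sigma .
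\]
Let $\Delta\brho$ be the change of the magnitudes from step $k$ to step $k+1$, so that $\|\Delta\brho\|_\infty\le\alpha$. Convexity of $h$, \eqref{eq:dmu} and the facts above give
\[
H^{k+1}-H^k\le(\bmu^{k+1})^{\mathsf T}\Delta\brho\le\alpha\ip{\bpi}{\bb-\bu}+(2\alpha^2+3\sigma+2\theta\alpha)W .
\]
The sum $f+H$ therefore changes by at most $-\alpha G+2\alpha E+8\alpha\theta W\le-\alpha G+\alpha\epsilon W$. With~\eqref{eq:dopt}, \eqref{eq:self} and $\epsilon\le\kappa/12$, this yields
\begin{equation}\label{eq:descent}
D^{k+1}\le D^k-\tfrac\alpha2G^k+6\alpha\epsilon/\kappa .
\end{equation}

\emph{Transients.} By Lemma~\ref{lem:pf}(a), each magnitude is within $\frac12$ of its value at a feasible point. So $t(\rho_j)\le1$, and $D^k\le2+6n/\epsilon\le2\exp(L)$ at every step. For $k\ge k_\star$, inequality~\eqref{eq:descent} has held for at least $12L/\alpha$ consecutive steps. If each of these steps contracts by $1-\alpha/6$ or better, the contribution of the initial value is at most $2\exp(-L)\le\epsilon$.

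(i) Substituting $G\ge D-2$ in~\eqref{eq:descent} gives $D^{k+1}\le(1-\frac\alpha2)D^k+\frac{3\alpha}2$. Hence $D^k\le4$ for $k\ge k_\star$. If $\bmu^0=\mathbf0$, then $D^0\le2$ and the recursion holds from the start, so $D^k\le3$ for all $k$. In either case $H^k\le6$. Since $h(\rho)>6$ when $t(\rho)\ge2\epsilon$, claim (i) follows.

(ii) Sum~\eqref{eq:descent} over $T$ steps and use $-2\le D\le4$.

(iii) Let $\bu'$ solve~\eqref{eq:opf}, and let $R$ be the remainder~\eqref{eq:rem} for the pair $\bu^k,\bu'$. Apply~\eqref{eq:sep} with $\bar\rho_j=\rho_j(\bu')$ and $\beta=0$. The result is
\begin{equation}\label{eq:dom0}
D\le q(\bu)-q(\bu')+R+3\epsilon\|\bmu\|_1 .
\end{equation}
Here $q(\bu)-q(\bu')\le G$ and $R\le\omega\|\bmu\|_1$. By~\eqref{eq:self}, $\|\bmu\|_1\le6/\kappa$ if $G<1$, and $D\le3G$ if $G\ge1$. In both cases
\begin{equation}\label{eq:dom}
D\le3G+(18\epsilon+6\omega)/\kappa .
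\end{equation}
Then~\eqref{eq:descent} gives
\begin{equation}\label{eq:rec}
D^{k+1}\le\Big(1-\frac\alpha6\Big)D^k+\frac\alpha6\cdot\frac{54\epsilon+6\omega}{\kappa}.
\end{equation}
Since $H\ge0$ and $\kappa\le1$, claim (iii) follows.

\subsection{Proofs of Theorem~\ref{thm:global} and Corollary~\ref{cor}}

It suffices to prove~\eqref{eq:dom} without the term $6\omega$, and only the case $G<1$ needs attention. Write $q=\sum_iq_i$, and let $b_i^\circ$ minimize $q_i$ on $\cY_i$. Note that $\Delta\bs=\bu'-\bu$. For each class, numbers $m_i\ge0$ will be found such that
\begin{equation}\label{eq:curv}
q_i(u)-q_i(b_i^\circ)\ge m_i|u-b_i^\circ|^2\quad(u\in\cY_i),\qquad R\le\tfrac12\sum_im_i|\Delta s_i|^2 .
\end{equation}
Since $\frac12|\Delta s_i|^2\le|u_i-b_i^\circ|^2+|u_i'-b_i^\circ|^2$, these imply $R\le q(\bu)+q(\bu')-2q(\bb^\circ)$. Then~\eqref{eq:dom0} gives $D\le2G+18\epsilon/\kappa$, as required.

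\emph{A weighted estimate.} Put $\bA:=(|Z_{ij}|)$ and $\by:=\bA|\bmu|$. The Cauchy-Schwarz inequality gives
\begin{equation}\label{eq:cs}
|\Delta V_i|^2\le\delta\sum_lA_{il}|\Delta I_l|^2/S_l .
\end{equation}
Let $\bd\ge\mathbf0$ satisfy $\bA\bS\bd\le\tau^2\delta\,\bd$, and write $\|\bx\|_{\bd}^2:=\sum_id_i|x_i|^2/S_i$. Multiplying~\eqref{eq:cs} by $d_iS_i$ and summing gives $\|\bS\Delta\bv\|_{\bd}\le\tau\delta\|\Delta\bi\|_{\bd}$. If $\nu^2\tau\delta<1$, Cauchy-Schwarz and~\eqref{eq:dI} then yield
\begin{equation}\label{eq:schur}
\sum_id_i|\Delta V_i||\Delta I_i|\le\tau\delta\|\Delta\bi\|_{\bd}^2,\qquad
\|\Delta\bi\|_{\bd}\le\frac{\nu}{1-\nu^2\tau\delta}\|\Delta\bs\|_{\bd}.
\end{equation}

\emph{Class (C1): the network.} The entry $Z_{ij}$ is the sum of the impedances on the common part of the paths from the substation to $i$ and $j$. All impedances lie in the first quadrant. So $\Im Z_{ij}\ge\gamma A_{ij}$, and the modulus of such a sum grows as the path is extended.

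For any three buses, the shorter of the common paths of $(i,l)$ and $(l,j)$ is contained in that of $(i,j)$. Hence $\min\{A_{il},A_{lj}\}\le A_{ij}$, and so $A_{il}A_{lj}\le A_{ij}(A_{il}+A_{lj})$. Multiplying by $S_l$ and summing gives
\begin{equation}\label{eq:3g}
\bA\bS\bA\le2\delta\bA,\qquad\text{and thus}\qquad\bA\bS\by\le2\delta\by .
\end{equation}

\emph{Class (C1): the prices.} A common rotation of $\bw,\bv,\bi$ leaves $\bpi$ unchanged, so take $w_0\ge1$ real. At any operating point, $r:=\|\bv-\bw\|_\infty\le\frac14$ satisfies $r\le\delta/(1-r)$. Since $\delta\le1/20$, it follows that
\[
r\le1.06\,\delta,\qquad1/|V_i|\le1.06,\qquad\big|V_i/|V_i|-1\big|\le\arcsin r\le1.07\,\delta .
\]
In particular $\rho_j\ge\Vmin+3\epsilon$, so $\bmu\ge\mathbf0$.

Put $\bx:=\bpi\circ\bv^*$. Then $|\pi_iI_i|\le1.13S_i|x_i|$, and~\eqref{eq:price} gives $|\bx|\le\by+1.13\bA\bS|\bx|$. Iterating with~\eqref{eq:3g} gives $|\bx|\le\by/(1-2.26\delta)\le1.13\by$. A second use of~\eqref{eq:price} and~\eqref{eq:3g} gives
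\[
|\bx-\bZ\bmu|\le(1.07+2\cdot1.13^2)\,\delta\by,\qquad
|w_0\bpi-\bx|\le1.06\,r\,|\bx|\le1.27\,\delta\by .
\]
Thus $|w_0\bpi-\bZ\bmu|\le5\delta\by$. Since $\Im\bZ\bmu\ge\gamma\by$ and $\gamma\ge15\delta$,
\begin{equation}\label{eq:sector}
w_0|\pi_i|\le1.25\,y_i,\qquad w_0\Im\pi_i\ge10\,\delta y_i .
\end{equation}
Apply~\eqref{eq:schur} with $\bd=\by$, $\tau=\sqrt2$ and $\nu=1.06$, which gives $\|\Delta\bi\|_{\by}\le1.16\|\Delta\bs\|_{\by}$. As $\mu_j\chi_j\ge0$, \eqref{eq:rem} and~\eqref{eq:sector} imply
\[
R\le\frac{1.25\sqrt2\cdot1.16^2\,\delta}{w_0}\|\Delta\bs\|_{\by}^2\le\frac{2.5\,\delta}{w_0}\|\Delta\bs\|_{\by}^2\le\sum_i\frac{\Im\pi_i}{4S_i}|\Delta s_i|^2 .
\]
This is the second inequality in~\eqref{eq:curv}, with $m_i:=\Im\pi_i/(2S_i)$.

\emph{Class (C1): the inverters.} The first inequality in~\eqref{eq:curv} is trivial if $\cY_i=\{0\}$. For an inverter, one may assume $P_{\mathrm{av},i}\le\bar S_i$. Also $\bar S_i\le S_i$, because $\pm\mathrm j\bar S_i\in\cY_i$. The rating constraint is strictly satisfied at $u=0$, so it has a Lagrange multiplier $\zeta\ge0$. That is, $b_i^\circ$ minimizes $q_i(u)+\zeta(|u|^2-\bar S_i^2)$ on the strip $0\le P\le P_{\mathrm{av},i}$, and the added term vanishes at $b_i^\circ$.

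This function remains convex after subtracting $(c_i+\zeta)|u|^2$, and the added term is nonpositive on $\cY_i$. Hence
\[
q_i(u)-q_i(b_i^\circ)\ge(c_i+\zeta)|u-b_i^\circ|^2\qquad(u\in\cY_i).
\]
Since $Q$ is unconstrained on the strip, $\Im\pi_i=-2(c_i+\zeta)\Im b_i^\circ\le2(c_i+\zeta)S_i$. So $c_i+\zeta\ge m_i$, which proves~\eqref{eq:curv}.

\emph{Class (C2).} The first inequality in~\eqref{eq:curv} holds with $m_i=m/(2S_i)$. Equation~\eqref{eq:price} gives $\frac34\|\bpi\|_\infty\le\|\by\|_\infty+\frac43\delta\|\bpi\|_\infty$, so $\|\bpi\|_\infty\le2\|\by\|_\infty$. Take $\bd=\mathbf1$, $\tau=1$ and $\nu=\frac43$ in~\eqref{eq:schur}, which gives $\|\Delta\bi\|_{\bd}\le2\|\Delta\bs\|_{\bd}$. By~\eqref{eq:cs}, $\sum_j|\mu_j||\Delta V_j|^2\le\delta\|\by\|_\infty\|\Delta\bi\|_{\bd}^2$. Hence~\eqref{eq:rem} gives
\[
R\le\big(2+\tfrac23\big)\delta\|\by\|_\infty\|\Delta\bi\|_{\bd}^2\le\tfrac{32}3\delta\|\by\|_\infty\|\Delta\bs\|_{\bd}^2 .
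\]
When $G<1$, one has $\|\by\|_\infty\le6\max_{i,j}|Z_{ij}|/\kappa$. So $R\le\frac m4\|\Delta\bs\|_{\bd}^2$, which proves~\eqref{eq:curv} and Theorem~\ref{thm:global}.

\emph{Corollary~\ref{cor}.} Stage $l-1$ ends with voltage margin $\epsilon_{l-1}=3\epsilon_l$ and cost at most $\OPT+55\epsilon_{l-1}/\kappa$. Stage $l$ therefore starts with $\bmu^0=\mathbf0$ and $H^0=0$. By Theorem~\ref{thm:main}(i), all its setpoints are feasible. Recursion~\eqref{eq:rec} holds without $6\omega$ from its first step, so $D\le55\epsilon_{l-1}/\kappa$ throughout the stage. The costs thus converge to $\OPT$, and compactness gives convergence to the set of optimizers.

\subsection{Proof of Proposition~\ref{prop}}

The fixed-point map of Appendix~A preserves $[1,1+\delta]^n$, so all operating voltages lie in this set. Any two setpoints satisfy $\nI{\Delta\bs}\le1$, so $\omega\le11\delta^2$. At $\bu=\mathbf0$ all voltages are at most $1+0.55\delta$. Assumption~3 therefore holds with $\kappa=0.04\delta$.

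Choose $\epsilon=\kappa/1000$ and the largest gains allowed by~\eqref{eq:par}. Since $L\le6n/\epsilon$, condition~\eqref{eq:par} holds when $e,e'\le\epsilon^3/(3000n)$. Theorem~\ref{thm:main} then gives feasibility and an optimality gap of at most $0.22$ after $k_\star=O(\log^2n)$ steps.

For the converse, put $P:=\sum_{i\ge2}P_i$. If $\vartheta=1$, then $V_1-1\ge\frac\delta2(P+1)/(1+\delta)$, so feasibility requires $P<0.21$. If $\vartheta=0$, the choice $P_i=0.6/n$ is feasible. Thus $\OPT\le-0.54$, and success requires $P\ge0.24$. No setpoints succeed in both cases.

Buses $2,\dots,n$ see bus $1$ only through their effective no-load voltage $1+\frac\delta2I_1$, where $0\le I_1\le1/n$. Suppose that they apply the same setpoints and probes in both cases. By~\eqref{eq:lip}, applied to these buses, their voltages differ by at most $\frac34\delta/n$ and their currents by at most $\frac43\delta S_i/n$. The two probes of bus $1$ differ by at most $2/n$, so the responses at the other buses differ by at most $\delta/n$.

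All these differences are admissible measurement errors. Use exact measurements when $\vartheta=1$, and report the same values to buses $2,\dots,n$ when $\vartheta=0$. By induction these buses act identically in the two cases at every step, and the claim follows.

\end{document}
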